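\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Afrak}{\mathfrak{A}}
\newcommand{\Bfrak}{\mathfrak{B}}
\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\Lcal}{\mathscr{L}}
\newcommand{\dom}{\mathrm{dom}}

\begin{document}

\title{A short proof of the characterization of the DPRM property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H. Pasten showed that an infinite, uniquely listable structure with totally listable inequality has the DPRM property exactly when it is positive existentially bi-interpretable with the semi-ring of natural numbers. We give a direct proof in which each implication takes one paragraph. It uses only the classical DPRM theorem, textbook properties of listable sets, and the translation of formulas along an interpretation. One of the implications turns out to need none of the hypotheses. We also determine what is needed for the other one, and we show that the hypothesis on inequality cannot be deleted.
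\end{abstract}

\maketitle

\section{Introduction}

\subsection{The DPRM property}
We regard $\N=\{0,1,2,\dots\}$ as a structure over $\Lcal_a=\{0,1,+,\times,=\}$. ``Listable'' means recursively enumerable, and ``p.e.'' stands for positive existential. Our starting point is the theorem of Davis, Putnam, Robinson \cite{DPR} and Matiyasevich \cite{Matiyasevich}.

\begin{theorem}[DPRM theorem]\label{ThmDPRM}
For each $k\ge 1$, the listable subsets of $\N^k$ are precisely the p.e.\ $\Lcal_a$-definable ones.
\end{theorem}

Denef \cite{Denef} obtained an analogue for $\mathbb{Z}[T]$, and further polynomial rings were treated by Zahidi \cite{Zahidi} and Demeyer \cite{Demeyer}; see \cite{PastenVidaux} for recent results on global function fields. Pasten \cite{Pasten} formulated the problem for arbitrary listable structures, and he says that such a structure has the \emph{DPRM property} when the analogue holds. The definitions are recalled in Section \ref{SecPrelim}.

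\subsection{The characterization}
The purpose of this note is to give a short proof of the following result.

\begin{theorem}[Pasten; Theorems 1.2 and 4.10 in \cite{Pasten}]\label{ThmMain}
Let $\Mfrak$ be an infinite, uniquely listable $\Lcal$-structure on which $\ne$ is totally listable (as happens whenever $\ne$ is p.e.\ definable). The following are equivalent:
\begin{itemize}
\item[(i)] $\Mfrak$ has the DPRM property.
\item[(ii)] $\Mfrak$ and $\N$ are p.e.\ bi-interpretable.
\end{itemize}
\end{theorem}

The proof is in Section \ref{SecProof}. It shows that (ii) implies (i) for every structure, and that under (i) the two interpretations can be taken to be mutually inverse bijections.

\subsection{Relation to earlier work}
The only previous proof that we know is the one in \cite{Pasten}, whose arXiv numbering we follow. There the result is deduced, through Corollary 4.9, from a transference theorem for pairs of uniquely listable structures (Theorem 4.8). The transference theorem rests on the fact that all p.e.\ self-interpretations of a uniquely listable structure with the DPRM property have p.e.\ definable graph (Lemma 4.7). That fact depends in turn on an alternative description of listable sets (Lemma 3.4). To apply all this to $\N$, one also has to prove that $\N$ is uniquely listable (Proposition 3.28), which is done by means of a general recursion criterion (Theorem 3.27).

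Our proof needs none of these results, in any form, for two reasons. First, if a bijective presentation is paired with \emph{its own inverse}, both self-interpretations are the identity, and there is nothing to prove about their graphs. Second, a totally listable set is listable in whichever presentation a given bi-interpretation provides, so the converse involves no comparison of presentations.

The constructions that remain are not new. Removing repetitions from a numbering is classical (cf.\ \cite{Malcev}), and the inverse of the resulting bijection already serves as an interpretation in the proof of Theorem 4.10 in \cite{Pasten}. The device of coding a set in $\N$, defining the code by the DPRM theorem, and decoding it inside the structure goes back to Denef \cite{Denef}. It is used in \cite{Zahidi, Demeyer} and, together with the presentation induced by an interpretation, in Theorem 4.8 of \cite{Pasten}. Our contribution is to show that these steps suffice by themselves.

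\subsection{The hypotheses}
Section \ref{SecHyp} is a complement and plays no part in the proof of Theorem \ref{ThmMain}. In it we characterize p.e.\ bi-interpretability with $\N$ without any standing assumption (Theorem \ref{ThmExact}). Using a group constructed by Klyachko and Mongush \cite{KM}, we deduce that Theorem \ref{ThmMain} is false without the hypothesis on $\ne$.

\section{Notation and basic facts}\label{SecPrelim}

\subsection{Functions and listable sets}
Let $\theta$ be a map from a subset of $A^r$ to $B$. We write $\theta^{(k)}:\dom(\theta)^k\to B^k$ for its coordinatewise extension, $\theta^*(X)\subseteq A^{rk}$ for the preimage of $X\subseteq B^k$ under $\theta^{(k)}$, and $\Gamma(\theta)=\{(\theta({\bf a}),{\bf a}):{\bf a}\in\dom(\theta)\}$ for its graph.

We use the following textbook facts. Listable sets are preserved by finite intersections, by projections, and by images and preimages under total recursive maps. A non-empty listable set is the image of a total recursive map defined on $\N$. A listable set with listable complement is decidable. The increasing enumeration of an infinite decidable subset of $\N$ is recursive.

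\subsection{Interpretations}
Every language contains $=$, which always denotes equality. Each symbol $s$ names a set of tuples $s^\Afrak$ in a structure $\Afrak$: a singleton for a constant, and the graph for a function. A formula is \emph{p.e.} if it is built from atomic formulas with $\wedge$, $\vee$ and $\exists$. Parameters are not allowed.

Let $\Afrak,\Bfrak$ be structures with domains $A,B$. A \emph{p.e.\ interpretation} $\theta:\Afrak\dashrightarrow\Bfrak$ of rank $r$ is a map from a p.e.\ definable subset of $A^r$ onto $B$ such that $\theta^*(s^\Bfrak)$ is p.e.\ definable in $\Afrak$ for all symbols $s$ of $\Bfrak$. If $\sigma$ is a map from a subset of $B^q$ to another set, we put $\sigma\bullet\theta=\sigma\circ\theta^{(q)}$, with domain $\theta^*(\dom(\sigma))$. Thus $(\sigma\bullet\theta)^*=\theta^*\sigma^*$.

A pair of p.e.\ interpretations $\theta:\Afrak\dashrightarrow\Bfrak$ and $\sigma:\Bfrak\dashrightarrow\Afrak$ is a \emph{p.e.\ bi-interpretation} if $\Gamma(\sigma\bullet\theta)$ is p.e.\ definable in $\Afrak$ and $\Gamma(\theta\bullet\sigma)$ is p.e.\ definable in $\Bfrak$. The next lemma is standard.

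\begin{lemma}[Translation of formulas]\label{LemmaPull}
If $\theta:\Afrak\dashrightarrow\Bfrak$ is a p.e.\ interpretation and $X$ is p.e.\ definable in $\Bfrak$, then $\theta^*(X)$ is p.e.\ definable in $\Afrak$.
\end{lemma}

\begin{proof}
By naming subterms with existentially quantified variables, we may define $X$ by a p.e.\ formula whose atomic subformulas all say that a tuple of variables lies in some $s^\Bfrak$. Replace each variable, free or bound, by a block of variables constrained to lie in $\dom(\theta)$, and replace each $s^\Bfrak$ by a p.e.\ definition of $\theta^*(s^\Bfrak)$. By induction on the formula, using the surjectivity of $\theta$ at each quantifier, the result defines $\theta^*(X)$.
\end{proof}

\subsection{Listable structures}
The following notions are those of \cite{Pasten}. Let $\Mfrak$ be an $\Lcal$-structure with domain $M$.
\begin{itemize}
\item A \emph{listable presentation} is a surjection $\rho:\N\to M$ with $\rho^*(s^\Mfrak)$ listable for all $s\in\Lcal$. If one exists, $\Mfrak$ is \emph{listable}.
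\item A set $X\subseteq M^k$ is \emph{$\rho$-listable} if $\rho^*(X)$ is listable. It is \emph{totally listable} if this holds for all listable presentations $\rho$.
\item A listable structure is \emph{uniquely listable} if any two listable presentations $\rho,\gamma$ satisfy $\gamma=\rho\circ\phi$ for some total recursive $\phi$. In that case every $\rho$-listable set $X$ is totally listable, because $\gamma^*(X)=\phi^*\rho^*(X)$.
\item A listable structure has the \emph{DPRM property} if all its totally listable sets are p.e.\ definable.
\end{itemize}
By Theorem \ref{ThmDPRM}, a listable presentation is a p.e.\ interpretation $\N\dashrightarrow\Mfrak$. So p.e.\ definable sets are always totally listable, by Lemma \ref{LemmaPull}. This justifies the parenthesis in Theorem \ref{ThmMain}.

\section{Proof of the characterization}\label{SecProof}

Theorem \ref{ThmMain} follows at once from the next two propositions.

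\begin{proposition}[From the DPRM property to a bi-interpretation]\label{PropForward}
Let $\Mfrak$ be as in Theorem \ref{ThmMain} and suppose that it has the DPRM property. There is a bijection $\rho:\N\to M$ such that $(\rho^{-1},\rho)$ is a p.e.\ bi-interpretation.
\end{proposition}

\begin{proof}
Take a listable presentation $\gamma$. The complementary sets $\gamma^*(=)$ and $\gamma^*(\ne)$ are listable, hence decidable. Therefore
$$
D=\{n\in\N:\gamma(m)\ne\gamma(n)\mbox{ for all }m<n\}
$$
is decidable, and $\gamma$ maps it bijectively onto the infinite set $M$. Composing $\gamma$ with the increasing enumeration of $D$ gives a bijective listable presentation $\rho$, which we use to identify $M$ with $\N$. Now each symbol of $\Lcal$ names a listable set, which is p.e.\ $\Lcal_a$-definable by Theorem \ref{ThmDPRM}. Each symbol of $\Lcal_a$ also names a listable set, which is totally listable by unique listability, hence p.e.\ $\Lcal$-definable by the DPRM property. Thus the identity map is a p.e.\ interpretation in both directions. Both composites are the identity, whose graph is defined by $x=y$.
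\end{proof}

\begin{proposition}[From a bi-interpretation to the DPRM property]\label{PropBackward}
Any structure $\Mfrak$ which is p.e.\ bi-interpretable with $\N$ is listable and has the DPRM property.
\end{proposition}

\begin{proof}
Let $\theta:\Mfrak\dashrightarrow\N$ and $\sigma:\N\dashrightarrow\Mfrak$ form a p.e.\ bi-interpretation, and put $\zeta=\sigma\bullet\theta$. The sets $\dom(\sigma)$ and $\sigma^*(s^\Mfrak)$ are p.e.\ definable in $\N$, hence listable. Choose a total recursive map $f$ from $\N$ onto $\dom(\sigma)$. Then $\rho=\sigma\circ f$ is a listable presentation, since it is surjective and $\rho^*(s^\Mfrak)$ is the preimage of $\sigma^*(s^\Mfrak)$ under a total recursive map. Let $X\subseteq M^k$ be totally listable. Then $\rho^*(X)$ is listable, and so is its image under $f^{(k)}$, which is $\sigma^*(X)$. By Theorem \ref{ThmDPRM} and Lemma \ref{LemmaPull}, the set $\zeta^*(X)=\theta^*\sigma^*(X)$ is p.e.\ definable in $\Mfrak$. As $\zeta$ is onto $M$, we have
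$$
{\bf x}\in X\iff\exists{\bf u}_1\dots\exists{\bf u}_k\,\Big(({\bf u}_1,\dots,{\bf u}_k)\in\zeta^*(X)\ \wedge\ \bigwedge_{i=1}^k(x_i,{\bf u}_i)\in\Gamma(\zeta)\Big).
$$
Since $\Gamma(\zeta)$ is p.e.\ definable, this is a p.e.\ definition of $X$.
\end{proof}

\section{The role of the hypotheses}\label{SecHyp}

\subsection{An unconditional characterization}
Call $\Mfrak$ \emph{effectively infinite} if there are a listable presentation $\rho$, an integer $r\ge1$, and a total recursive $g:\N\to\N^r$ such that $\rho^{(r)}\circ g$ is injective. The construction of the set $D$ above shows that an infinite listable structure with totally listable $\ne$ is effectively infinite, with $r=1$. For groups, the opposite of the case $r=1$ is the algorithmic finiteness of Myasnikov and Osin \cite{MO}.

For listable presentations $\rho,\gamma$, put $\Delta(\rho,\gamma)=\{(m,n):\rho(m)=\gamma(n)\}$. If this set is listable, then searching an enumeration of it for a pair $(\phi(n),n)$ produces a total recursive $\phi$ with $\gamma=\rho\circ\phi$. So a listable structure is uniquely listable as soon as all the sets $\Delta(\rho,\gamma)$ are listable (cf.\ Lemma 3.23 in \cite{Pasten}).

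\begin{theorem}[Structures p.e.\ bi-interpretable with $\N$]\label{ThmExact}
For an arbitrary $\Lcal$-structure $\Mfrak$ the following are equivalent:
\begin{itemize}
\item[(i)] $\Mfrak$ is uniquely listable, it is effectively infinite, and it has the DPRM property.
\item[(ii)] $\Mfrak$ and $\N$ are p.e.\ bi-interpretable.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i), and let $\rho,r,g$ witness that $\Mfrak$ is effectively infinite. If $Z\subseteq\N^k$ is listable, then so is
$$
\rho^*(\rho^{(k)}(Z))=\{{\bf a}:\exists{\bf b}\in Z,\ \rho(a_i)=\rho(b_i)\mbox{ for all }i\},
$$
and therefore $\rho^{(k)}(Z)$ is p.e.\ definable by (i). Let $\theta$ be the inverse of $\rho^{(r)}\circ g$, defined on the image of that map. The sets $\dom(\theta)$, $\theta^*(s^\N)$ for $s\in\Lcal_a$, and $\Gamma(\rho\bullet\theta)$ are the coordinatewise images under $\rho$ of the listable sets $g(\N)$, $g^{(k)}(s^\N)$ (where $s^\N\subseteq\N^k$), and $\{(n,g(n)):n\in\N\}$. Hence they are p.e.\ definable. Finally,
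$$
\Gamma(\theta\bullet\rho)=\{(n,{\bf a}):\rho^{(r)}({\bf a})=\rho^{(r)}(g(n))\}
$$
is listable, so it is p.e.\ definable in $\N$. Thus $(\theta,\rho)$ is a p.e.\ bi-interpretation.

Assume (ii), with $\theta:\Mfrak\dashrightarrow\N$ and $\sigma:\N\dashrightarrow\Mfrak$ of ranks $r$ and $q$. By Proposition \ref{PropBackward}, $\Mfrak$ is listable and has the DPRM property. Let $\rho$ be any listable presentation and put $\eta=\theta\bullet\rho$. By Lemma \ref{LemmaPull}, the set $S=\eta^*(\{(n,n+1):n\in\N\})$ is listable. Choose $g(0)\in\eta^{-1}(0)$, and find $g(n+1)$ by searching an enumeration of $S$ for a pair that begins with $g(n)$. The search succeeds because $\eta$ is onto $\N$. This defines a total recursive $g:\N\to\N^r$ with $\eta(g(n))=n$ for all $n$, so $\Mfrak$ is effectively infinite. Moreover,
$$
R_\rho=\{(m,{\bf b})\in\N\times\dom(\sigma):\rho(m)=\sigma({\bf b})\}
$$
is listable, being the preimage of $\rho^*(\Gamma(\sigma\bullet\theta))$ under $(m,{\bf b})\mapsto(m,g^{(q)}({\bf b}))$. If $\gamma$ is a second listable presentation, then $(m,n)\in\Delta(\rho,\gamma)$ exactly when some ${\bf b}$ satisfies $(m,{\bf b})\in R_\rho$ and $(n,{\bf b})\in R_\gamma$. So $\Delta(\rho,\gamma)$ is listable, and $\Mfrak$ is uniquely listable.
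\end{proof}

\subsection{An example}
We need the following part of the main theorem of \cite{KM}.

\begin{theorem}[Klyachko--Mongush]\label{ThmKM}
There is an infinite, finitely generated, recursively presented group $G$ such that, for every $r\ge1$, no algorithm outputs an infinite sequence of $r$-tuples of words representing pairwise distinct elements of $G^r$.
\end{theorem}

\begin{proposition}
There is an infinite, uniquely listable structure which has the DPRM property and is not p.e.\ bi-interpretable with $\N$.
\end{proposition}

\begin{proof}
Take $G$ from Theorem \ref{ThmKM}. List effectively the words in the generators and their inverses, and let $\rho(n)\in G$ be the value of the $n$-th word. As $G$ is recursively presented, equality and the graph of multiplication are $\rho$-listable. Make $G$ into a structure with one relation symbol for each $\rho$-listable set. Then $\rho$ is a listable presentation, and the DPRM property holds because every totally listable set is named by a symbol.

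Unique listability follows from a classical argument for finitely generated algebras (cf.\ \cite{Malcev}). Given a listable presentation $\gamma$, fix $\gamma$-preimages of the identity, the generators, and their inverses. Evaluating words one letter at a time, by searching the pull-back of the graph of multiplication, gives a total recursive $\psi$ with $\gamma\circ\psi=\rho$. If $\gamma'$ and $\psi'$ are another such pair, then
$$
\Delta(\gamma,\gamma')=\{(m,n):\exists j,\ \gamma(m)=\gamma(\psi(j))\mbox{ and }\gamma'(n)=\gamma'(\psi'(j))\}
$$
is listable, as required.

In particular, every listable presentation has the form $\rho\circ\phi$ with $\phi$ total recursive. By Theorem \ref{ThmKM} the structure is not effectively infinite, and Theorem \ref{ThmExact} finishes the proof.
\end{proof}

\end{document}
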